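# Exact inverses of the Helmholtz and Maxwell integral operators on a disk at every frequency

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hiptmair, Jerez-Hanckes and Urzúa-Torres found exact inverses of the weakly singular and hypersingular operators of the Laplacian on a disk. We extend their theorem to the Helmholtz equation at every wavenumber and to the electric field integral operator. There is no compact remainder and no smallness assumption. All coefficients in the formulas are generated by a rational recurrence from one solution of the third Painlevé equation. We specify this solution by its initial data and prove that it is regular for all radii. We also invert $(-\Delta-k^2)^\tau$, $0<|\tau|<1$, on balls of every dimension $d\ge2$.

## 1. Results

Let $B\subset\mathbb R^d$, $d\ge 2$, be the ball of radius $a$ centred at $0$. For $d=2$ we call it $D$. The space $\widetilde H^\tau(B)$ consists of the elements of $H^\tau(\mathbb R^d)$ supported in $\overline B$, and its dual is $H^{-\tau}(B)$. All pairings are bilinear. Throughout, $\operatorname{Re}k\ge0$ and $\operatorname{Im}k\ge0$.

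The weakly singular, hypersingular and electric field operators on $D$ are
$$V_ku(x)=\int_D\frac{e^{ik|x-x'|}}{4\pi|x-x'|}u(x')\,dx',\qquad W_k=-(\Delta+k^2)V_k,\qquad T_k=-(\nabla\operatorname{div}+k^2)V_k .$$
With this sign, $W_0$ is positive.

For $|\tau|<1$, let $A_\tau:\widetilde H^\tau(B)\to H^{-\tau}(B)$ be the Fourier multiplier $(|\xi|^2-k^2)^\tau$ followed by restriction to $B$. We take $\arg(|\xi|^2-k^2)\in[-\pi,0]$. On the disk, $V_k=\frac12A_{-1/2}$ and $W_k=\frac12A_{1/2}$.

### 1.1 Previous results

- **$k=0$.** The main theorem of [HJU], which builds on work of Fabrikant and of Li and Rong, gives $V_0^{-1}$ and $W_0^{-1}$ on $D$. The kernel of $W_0^{-1}$ is
$$\frac{2}{\pi^2|x-x'|}\arctan\frac{\sqrt{a^2-|x|^2}\sqrt{a^2-|x'|^2}}{a|x-x'|}.$$
Gimperlein, Stocek and Urzúa-Torres [GSU] cover all dimensions and all $\tau>-d/2$ by analytic continuation of the Boggio–Riesz formula, still for $k=0$.
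- **$k\ne0$, on the disk.** Hiptmair and Urzúa-Torres [HU] invert $T_k$ up to a compact operator. Alouges and Averseng [AA] construct approximate inverses of $V_k$ and $W_k$. Classical diffraction theory either expands in spheroidal functions, with a transcendental eigenvalue to be found for each term of a double series, or reduces the problem to further integral equations [Bou, Boe].
- **$k\ne0$, on an interval.** Myers [My], using Latta's method [La], solved the strip problem by Painlevé III. Atas and Bogomolny [AB] extended this to fractional orders.

To my knowledge, no exact counterpart of the formulas of [HJU] was known for $k\ne0$ and $d\geq 2$. Theorems 2 and 3 supply one.

### 1.2 The special functions

Fix $0<s<1$. A dot denotes $\partial_t$.

**Proposition 1.** Let $k\ne0$. For $\nu\in\{0,\frac12,1,\dots\}$ there are smooth functions $v_\nu,c_\nu:(0,\infty)\to\mathbb C$, with $v_\nu$ nowhere zero, and functions $\Phi_\nu(t,\zeta)$, entire in $\zeta$, with the following properties. Put $b_\nu=2-2s-c_\nu$ and $\beta=2\nu+2s$.

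**(a)** The pair $(v_\nu,c_\nu)$ solves
$$\dot v=1+k^2v^2-\frac{2c+\beta-1}{t}\,v,\qquad \dot c=\frac cv+k^2v\,(2-2s-c).\tag{1}$$
Hence $y=-ikv_\nu$, as a function of $z=-ikt$, solves the Painlevé III equation
$$y''=\frac{y'^2}{y}-\frac{y'}z+\frac{(2\nu+2-2s)y^2+\beta}{z}+y^3-\frac1y .$$
If $\nu+s\notin\mathbb Z$, then $(v_\nu,c_\nu)$ is the only solution of (1) such that, as $t\to0$,
$$\frac vt\to\frac1\beta,\qquad c=\Pi(t^2)-\frac{2^{1-\beta}\Gamma(\nu+1)\Gamma(-\nu-s)}{\Gamma(1-s)\Gamma(\nu+s)^2}(-ikt)^\beta+o(t^\beta)\tag{2}$$
for some polynomial $\Pi$ with $\Pi(0)=0$.

**(b)** The function $t+b_\nu v_\nu$ never vanishes, and
$$v_{\nu+1}=\frac{2\nu+2-b_\nu-t/v_\nu}{k^2(t+b_\nu v_\nu)},\qquad c_{\nu+1}=-k^2b_\nu v_\nu v_{\nu+1}.\tag{3}$$

**(c)** The pair $(\Phi_\nu,\Phi_{\nu+1})$ is the only solution, holomorphic at $\zeta=1$ with value $(1,1)$ there, of
$$\begin{aligned}2\partial_\zeta\Phi_\nu&=-k^2tv_\nu\Phi_{\nu+1}+c_\nu\frac{\Phi_{\nu+1}-\Phi_\nu}{1-\zeta},\\ (2\zeta\partial_\zeta+2\nu+2)\Phi_{\nu+1}&=\frac t{v_\nu}\Phi_\nu+b_\nu\frac{\Phi_\nu-\zeta\Phi_{\nu+1}}{1-\zeta}.\end{aligned}\tag{4}$$

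For $k=0$ we set $v_\nu=t/\beta$, $c_\nu=0$ and $\Phi_\nu=1$. These satisfy (1) and (4).

For the disk we take $s=\frac12$ and $\nu=0,1,2,\dots$. By (3) and (4), everything is then determined by the single initial value problem
$$\begin{gathered}\dot v_0=1+k^2v_0^2-\frac{2c_0v_0}t,\qquad \dot c_0=\frac{c_0}{v_0}+k^2v_0(1-c_0),\\ v_0=t+o(t),\qquad c_0=-\frac{2ik}{\pi}t+o(t).\end{gathered}\tag{5}$$

### 1.3 The inverses

Take $s=\frac12$. For $m\in\mathbb Z$ and $x=(r\cos\theta,r\sin\theta)$ with $r<t$, put
$$\mu_m(t,x)=\Big(\frac rt\Big)^{|m|}e^{im\theta}\,\frac{\Phi_{|m|}(t,r^2/t^2)}{\sqrt{t^2-r^2}} .$$
Write $\mu_m=\mu_m(a,\cdot)$, and define
$$\gamma_0=\frac1{v_0(a)},\qquad \gamma_{\pm m}=\frac12\Big(\frac1{v_m(a)}-k^2v_{m-1}(a)\Big)\quad(m\ge1).$$
Let $\mathbf X=\{\mathbf j\in\widetilde H^{-1/2}(D)^2:\operatorname{div}\mathbf j\in\widetilde H^{-1/2}(D)\}$, with the divergence taken in $\mathbb R^2$.

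**Theorem 2 (the disk).**

**(i)** The inverse of $W_k:\widetilde H^{1/2}(D)\to H^{-1/2}(D)$ is the continuous extension $\overline V_k$ of the integral operator on $C(\overline D)$ with the integrable kernel
$$\overline V_k(x,x')=\frac2{\pi^2}\int_{\max(|x|,|x'|)}^a\ \sum_{m\in\mathbb Z}\mu_m(t,x)\,\mu_{-m}(t,x')\,dt.\tag{6}$$

**(ii)** The operator $V_k:\widetilde H^{-1/2}(D)\to H^{1/2}(D)$ is invertible. For all $u,w\in H^{1/2}(D)$,
$$\langle V_k^{-1}u,w\rangle=\langle\overline V_k\nabla u,\nabla w\rangle-k^2\langle\overline V_ku,w\rangle+\frac2{\pi^2}\sum_{m\in\mathbb Z}\gamma_m\langle\mu_m,u\rangle\langle\mu_{-m},w\rangle.\tag{7}$$

**(iii)** Let $k>0$. Then every $\gamma_m$ is nonzero, and the fields $\boldsymbol\eta_m=\frac i2\mu_{m+1}\,(1,-i)-\frac i2\mu_{m-1}\,(1,i)$ lie in $\mathbf X$. For all $\mathbf u,\mathbf w\in\mathbf X'$,
$$\langle T_k^{-1}\mathbf u,\mathbf w\rangle=\langle\overline V_k\mathbf u,\mathbf w\rangle-\frac1{k^2}\langle\overline V_k\operatorname{curl}\mathbf u,\operatorname{curl}\mathbf w\rangle+\frac2{\pi^2}\sum_{m\in\mathbb Z}\frac{\langle\boldsymbol\eta_m,\mathbf u\rangle\langle\boldsymbol\eta_{-m},\mathbf w\rangle}{\gamma_m}.\tag{8}$$

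The series in (7) and (8) converge absolutely.

Now let $d\ge2$ and $0<s<1$ be arbitrary. For a homogeneous harmonic polynomial $Y$ of degree $\ell$, put $\nu=\ell+\frac d2-1$ and
$$M_Y(t,x)=m_\nu(t,|x|)Y(x),\qquad m_\nu(t,r)=\frac{2^{1-s}}{\Gamma(s)}\,t^{\frac12-\nu-s}(t^2-r^2)_+^{s-1}\,\Phi_\nu(t,r^2/t^2).$$
Put $\gamma_0=1/v_{d/2-1}(a)$ and, for $\ell\ge1$,
$$\gamma_\ell=\frac{1-\epsilon_\ell}{v_\nu(a)}-\epsilon_\ell k^2v_{\nu-1}(a),\qquad \epsilon_\ell=\frac{\ell}{2\nu}.$$
Sums over $Y$ run over real homogeneous harmonic polynomials forming an orthonormal basis of $L^2(S^{d-1})$.

**Theorem 3 (balls).** The operators $A_s$ and $A_{s-1}$ are isomorphisms. Let $G=A_s^{-1}$. For $u,w\in C(\overline B)$,
$$\langle Gu,w\rangle=\sum_Y\int_0^a\langle M_Y(t),u\rangle\langle M_Y(t),w\rangle\,dt.\tag{9}$$
For $u,w\in H^{1-s}(B)$,
$$\langle A_{s-1}^{-1}u,w\rangle=\langle G\nabla u,\nabla w\rangle-k^2\langle Gu,w\rangle+\sum_Y\gamma_\ell\langle M_Y(a),u\rangle\langle M_Y(a),w\rangle.\tag{10}$$
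Both series converge absolutely.

The case $\nu+s\in\mathbb Z$ occurs only for odd $d$ with $s=\frac12$. In that case I prove everything except a characterization of $(v_\nu,c_\nu)$ by initial data.

### 1.4 Remarks

**The case $k=0$.** The series in (6) then sums to a Poisson kernel, and the $t$-integral gives the arctangent kernel above, as in [HJU, §3].

Formula (7) also corrects the variational formula in §4 of the March 2017 version of [HJU], which keeps only the term $m=0$. Take $a=1$ and $u=w=x_1$. Since $V_0\big(x_1(1-|x|^2)^{-1/2}\big)=\frac\pi8x_1$, the left side of (7) is $16/3$. The gradient term is $8/3$, the term $m=0$ vanishes, and the terms $m=\pm1$ supply the remaining $8/3$.

**A check.** The proofs give
$$\langle V_k^{-1}1,1\rangle=8\int_0^a\exp\Big(2\int_0^tc_0(r)\frac{dr}r\Big)dt.$$
Solving (5) in power series yields, for $k>0$,
$$-\frac1k\operatorname{Im}\langle V_k^{-1}1,1\rangle=\frac{16a^2}\pi\Big[1+\Big(\frac49-\frac4{\pi^2}\Big)(ka)^2+\Big(\frac{71}{675}-\frac8{3\pi^2}+\frac{16}{\pi^4}\Big)(ka)^4+\cdots\Big].$$
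This is the classical expansion of the cross-section of a sound-soft disk at normal incidence [Bou].

**Method.** Differentiating a reproducing kernel with respect to the radius is the method of Krein and de Branges [dB]. Deriving a Painlevé equation from a compatibility condition follows [My, AB] and the theory of semiclassical orthogonal polynomials [Ma]. Related Painlevé kernels occur in random matrix theory [XZ]. The passage back to physical space rests on a self-duality under the Hankel transform (Lemma 6).

## 2. A chain of reproducing kernels

For $t>0$ and $\sigma\in\mathbb R$, let $\mathcal H_\sigma=\mathcal H_\sigma(t)$ be the Hilbert space of entire functions $F(\lambda)$ such that $F(\rho^2)$ is the Fourier transform of an element of $H^{\sigma+1/2}(\mathbb R)$ supported in $[-t,t]$. Let $\mathcal D=\mathcal D(t)$ be the subspace that corresponds to $C_c^\infty(-t,t)$.

We use the following standard consequences of the Paley–Wiener–Schwartz theorem.

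- $\mathcal D$ is dense in $\mathcal H_\sigma$, and norm convergence implies locally uniform convergence.
- Multiplication by $\lambda$ maps $\mathcal H_\sigma$ to $\mathcal H_{\sigma-2}$, and $\partial_\lambda$ maps $\mathcal H_\sigma$ to $\mathcal H_{\sigma+1}$. Both preserve $\mathcal D$.
- If $F\in\mathcal H_\sigma$ and $F(\lambda_0)=0$, then $F/(\lambda-\lambda_0)\in\mathcal H_{\sigma+2}$.

We also use interior elliptic regularity in the following form.

**(E)** Suppose a Fourier multiplier is the sum of an elliptic symbol and a compactly supported integrable function. If it maps a compactly supported distribution $U$ to a distribution vanishing on an open set, then $U$ is smooth on that set.

Let $\nu\in\frac12\mathbb N_0$, $\tau\in\{s-1,s\}$ and $\sigma=\nu+\tau$, so that $\sigma>-1$. Define
$$[F_1,F_2]=[F_1,F_2]_{\nu,\tau}=\frac12\int_0^\infty F_1F_2\,\lambda^\nu(\lambda-k^2)^\tau\,d\lambda .$$
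This form is bounded on $\mathcal H_\sigma$.

It is also coercive. The weight takes values in a sector of opening $\pi|\tau|<\pi$. So, with $F^*(\lambda)=\overline{F(\bar\lambda)}$,
$$|[F,F^*]|\ge\tfrac12\cos\tfrac{\pi\tau}2\int_0^\infty|F|^2\lambda^\nu|\lambda-k^2|^\tau d\lambda .$$
Suppose the last integral tended to $0$ along a sequence of unit vectors. By Montel's theorem a subsequence would converge locally uniformly, necessarily to $0$. The integral controls the part of the norm coming from large $\lambda$, so the norms would tend to $0$, a contradiction.

The same argument in $\mathbb R^d$, together with the Lax–Milgram lemma, shows that $A_\tau$ is an isomorphism.

By coercivity there is a unique $K(t;\cdot,\lambda')=K_{\nu,\tau}(t;\cdot,\lambda')\in\mathcal H_\sigma(t)$ with
$$[K(t;\cdot,\lambda'),F]=F(\lambda')\qquad(F\in\mathcal H_\sigma(t)).$$
The kernel $K$ is symmetric in $\lambda,\lambda'$. Write $j_\sigma(z)=z^{-\sigma}J_\sigma(z)$, so that $j_\sigma(0)=2^{-\sigma}/\Gamma(\sigma+1)$. For $k=0$, the Paley–Wiener theorem for the Hankel transform of order $\sigma>-1$ [dB, §50] says that $K$ equals
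$$K^0(t;\lambda,\lambda')=\int_0^tr^{2\sigma+1}j_\sigma(r\sqrt\lambda)\,j_\sigma(r\sqrt{\lambda'})\,dr.\tag{11}$$

The map $F\mapsto F(\cdot/t^2)$ identifies $\mathcal H_\sigma(t)$ with $\mathcal H_\sigma(1)$. It turns $[\cdot,\cdot]$ into $t^{-2\sigma-2}Q_t$, where $Q_t$ is the same form with $kt$ in place of $k$. If $\check K_t$ is the reproducing kernel of $Q_t$ on $\mathcal H_\sigma(1)$, then
$$K(t;\lambda,\lambda')=t^{2\sigma+2}\check K_t(t^2\lambda,t^2\lambda').$$

**Lemma 4.** In the norm of bilinear forms on $\mathcal H_\sigma(1)$, $Q_t$ is smooth for $t>0$. As $t\to0$, we have $Q_t\to Q_0$ and $(t\partial_t)^lQ_t\to0$ for every $l\ge1$.

*Proof.* Let $t\le t_1$. Split the integral with a smooth compactly supported cutoff $\chi$ equal to $1$ on $[0,|k|^2t_1^2+1]$. On the support of $1-\chi$ the weight is $\lambda^\sigma(1-k^2t^2/\lambda)^\tau$, and the claims are clear.

For the other part, let $I_t(\psi)=\int_0^\infty\psi\,\lambda^\nu(\lambda-k^2t^2)^\tau d\lambda$, to be applied to $\psi=\chi F_1F_2$. The substitution $\lambda\to t^2\lambda$ shows that $I_t$ is smooth and that
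$$t\partial_tI_t(\psi)=I_t(L\psi),\qquad L=2(\lambda\partial_\lambda+\sigma+1).$$
The weights converge in $L^1_{\rm loc}[0,\infty)$ as $t\to0$, because $\sigma>-1$. Finally, $I_0(L\psi)=0$. ∎

Call a family $F(t,\cdot)\in\mathcal H_\sigma(t)$ *smooth in* $\mathcal H_\sigma$ if $t\mapsto F(t,\cdot/t^2)\in\mathcal H_\sigma(1)$ is smooth. For such a family the chain rule gives
$$(t\partial_t-2\lambda\partial_\lambda)F\in\mathcal H_\sigma,\qquad\text{and hence}\qquad \dot F\in\mathcal H_{\sigma-1}.\tag{12}$$
By Lemma 4, $K(t;\cdot,\lambda')$ is smooth in $\mathcal H_\sigma$.

Define the null space
$$\mathcal N=\mathcal N_{\nu,\tau}(t)=\{F\in\mathcal H_{\sigma-1}:[F,\mathcal D]_{\nu,\tau}=0\}.$$
Coercivity gives $\mathcal N\cap\mathcal H_\sigma=\{0\}$.

A *step* is either the passage $(\nu,\tau)\to(\nu+1,\tau)$, with $\lambda_0=0$, or the passage $(\nu,s-1)\to(\nu,s)$, with $\lambda_0=k^2$. A step multiplies the weight by $\lambda-\lambda_0$ and raises $\sigma$ by $1$. Objects after the step carry the subscript $+$.

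**Lemma 5.** Each $\mathcal N_{\nu,\tau}(t)$ is one-dimensional. It is spanned by a family $\phi=\phi_{\nu,\tau}$, smooth in $\mathcal H_{\sigma-1}$, such that
$$K(t;\lambda,\lambda')=\int_0^t\phi(r,\lambda)\phi(r,\lambda')\,dr.\tag{13}$$
As $t\to0$, locally uniformly in $\lambda$,
$$t^{-\sigma-1/2}\phi(t,\lambda/t^2)\to j_\sigma(\sqrt\lambda),\qquad t\,\partial_t\log\phi(t,0)\to\sigma+\tfrac12.\tag{14}$$
For each step, $\phi(t,\lambda_0)\ne0$ for all $t>0$. With $p=\partial_t\log\phi(t,\lambda_0)$ we have
$$\dot\phi=p\phi-(\lambda-\lambda_0)\phi_+,\qquad \dot\phi_+=\phi-p\phi_+,\tag{15}$$
$$K(\lambda,\lambda')-(\lambda'-\lambda_0)K_+(\lambda,\lambda')=\phi_+(\lambda)\phi(\lambda').\tag{16}$$

*Proof.* Fix a step. Note that every pair $(\nu,\tau)$ admits the step with $\lambda_0=0$.

*The null space.* If $F\in\mathcal N$ vanishes at $\lambda_0$, then $F/(\lambda-\lambda_0)\in\mathcal N_+\cap\mathcal H_{\sigma+1}=\{0\}$. So $\dim\mathcal N\le1$.

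Choose $F_0\in\mathcal D$ with $F_0(\lambda_0)=1$, locally independent of $t$. Solve $[F_1,\cdot]_+=-[F_0,\cdot]$ in $\mathcal H_{\sigma+1}$. Then $E=F_0+(\lambda-\lambda_0)F_1$ spans $\mathcal N$, satisfies $E(\lambda_0)=1$, and is smooth in $\mathcal H_{\sigma-1}$. The nonzero function $Z=K(\cdot,\lambda_0)$ lies in $\mathcal N_+$, so it spans $\mathcal N_+$.

*Derivatives in $t$.* For fixed $F\in\mathcal D$, differentiate the identities $[K(\cdot,\lambda'),F]=F(\lambda')$ and $[E,F]=0$. By (12), and since $\dot E(\lambda_0)=0$, we get $\dot K(\cdot,\lambda')\in\mathcal N$ and $\dot E/(\lambda-\lambda_0)\in\mathcal N_+$. As $K$ is symmetric, there are smooth scalars $\alpha_1(t),\alpha_2(t)$ with
$$\dot K=\alpha_1E\otimes E,\qquad \dot Z=\alpha_1E,\qquad \dot E=-\alpha_2(\lambda-\lambda_0)Z.\tag{17}$$

*The identity $\alpha_1\alpha_2=1$.* Regard $E$ and $Z$ as functions of $\rho=\sqrt\lambda$. By (12) and (17), both
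$$\partial_\rho E+t\alpha_2\,\rho Z\qquad\text{and}\qquad\partial_\rho(\rho Z)-t\alpha_1E$$
are Fourier transforms of compactly supported elements of $H^{\sigma+1/2}(\mathbb R)$. This class is stable under $\partial_\rho$, so it contains $(\partial_\rho^2+t^2\alpha_1\alpha_2)E$. If $E=\widehat U$, this means
$$(t^2\alpha_1\alpha_2-x^2)U\in H^{\sigma+1/2}(\mathbb R).$$

Since $E\in\mathcal N$, the multiplier $|\rho|^{2\nu+1}(\rho^2-k^2)^\tau$ annihilates $U$ on $(-t,t)$. By (E), $U$ is smooth there. If $\alpha_1\alpha_2\ne1$, then $U$ is also of class $H^{\sigma+1/2}$ near $\pm t$. This gives $E\in\mathcal N\cap\mathcal H_\sigma=\{0\}$, a contradiction.

*The kernel $K_+$.* We have
$$K_+(\lambda,\lambda')=\frac{K(\lambda,\lambda')-Z(\lambda)E(\lambda')}{\lambda'-\lambda_0}.\tag{18}$$
Indeed, as a function of $\lambda'$, the right side lies in $\mathcal H_{\sigma+1}$ and reproduces the value at $\lambda$ with respect to $[\cdot,\cdot]_+$. Differentiating (18) and using (17) gives $\dot K_+=\alpha_2Z\otimes Z$.

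*Normalization.* For the step with $\lambda_0=0$ we have $\alpha_1=\dot h$, where $h(t)=K(t;0,0)$. In particular $\dot h$ never vanishes. Lemma 4 and (11) give, as $t\to0$,
$$\dot h\sim j_\sigma(0)^2t^{2\sigma+1},\qquad \frac{t\ddot h}{\dot h}\to2\sigma+1,\qquad E(t,\lambda/t^2)\to \frac{j_\sigma(\sqrt\lambda)}{j_\sigma(0)},\qquad K\to0 .$$
The third limit holds because the rescaled construction of $E$ depends continuously on the forms. Define $\phi=\dot h^{1/2}E$, using the continuous square root that is asymptotically positive at $t=0$. Then (13) and (14) hold.

For an arbitrary step, $\phi=\phi(\lambda_0)E$ and $\phi(\lambda_0)^2=\alpha_1\neq0$. Since $\phi_+\otimes\phi_+=\alpha_2Z\otimes Z$, we get $\phi_+=\pm Z/\phi(\lambda_0)$. The sign is constant in $t$, and letting $t\to0$ shows that it is $+$. Now (17) and (18) become (15) and (16). ∎

## 3. Proof of Proposition 1

Put $f_\nu=\phi_{\nu,s-1}$ and $g_\nu=\phi_{\nu,s}$. By Lemma 5, $f_\nu(t,k^2)\ne0$, so we may define
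$$v_\nu=\frac{f_{\nu+1}(t,k^2)}{f_\nu(t,k^2)},\qquad c_\nu=t\,\partial_t\log f_\nu(t,0)-\frac{\beta-1}2,\qquad\Phi_\nu(t,\zeta)=\frac{f_\nu(t,k^2\zeta)}{f_\nu(t,k^2)}.$$
These are smooth for all $t>0$, and $v_\nu\ne0$. By (14), $v_\nu/t\to1/\beta$ and $\Phi_\nu\to1$ as $t\to0$. For $k=0$ they are the functions stated in §1.2.

Fix $\nu$. Write $f,\tilde f,g,\tilde g,v$ for $f_\nu,f_{\nu+1},g_\nu,g_{\nu+1},v_\nu$. Put $n=2\nu+2$ and $\sigma=\nu+s-1$. Then
$$f\in\mathcal H_{\sigma-1}\setminus\mathcal H_\sigma,\qquad \tilde f,\,g\in\mathcal H_\sigma\setminus\mathcal H_{\sigma+1},\qquad \tilde g\in\mathcal H_{\sigma+1}.$$
In particular $f,g$ are linearly independent, and so are $g,\tilde g$.

### Equations in $t$

Formula (15), applied to four steps, gives scalars $p,P,q,\tilde q$ with
$$\begin{aligned}\dot f&=pf-\lambda\tilde f=qf-(\lambda-k^2)g,&\qquad \dot g&=Pg-\lambda\tilde g=f-qg,\\ \dot{\tilde f}&=f-p\tilde f=\tilde q\tilde f-(\lambda-k^2)\tilde g,&\dot{\tilde g}&=g-P\tilde g=\tilde f-\tilde q\tilde g.\end{aligned}\tag{19}$$
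Setting $\lambda=k^2$ in the left column gives $q=p-k^2v$ and $\tilde q=1/v-p$. The left column then says
$$(\lambda-k^2)g=\lambda\tilde f-k^2vf,\qquad(\lambda-k^2)\tilde g=\tilde f/v-f.\tag{20}$$
Equivalently,
$$f=g/v-\lambda\tilde g,\qquad \tilde f=g-k^2v\tilde g.\tag{21}$$
Comparing (21) with the two expressions for $\dot g$ gives $P+q=1/v$. Also $\dot v/v=\tilde q-q$. Hence
$$p+P=1/v+k^2v,\qquad\dot v=1+k^2v^2-2pv.\tag{22}$$

### Equations in $\lambda$

We claim that there are smooth scalars $c(t),b(t)$ with
$$-2\partial_\lambda f=t\tilde f+c\tilde g,\qquad(2\lambda\partial_\lambda+n)\tilde f=tf+bg.\tag{23}$$

Let $R_1=-2\partial_\lambda f-t\tilde f$ and $R_2=(2\lambda\partial_\lambda+n)\tilde f-tf$. By (19) and (12),
$$\lambda R_1=(t\partial_t-2\lambda\partial_\lambda-tp)f\in\mathcal H_{\sigma-1},\qquad R_2=(2\lambda\partial_\lambda-t\partial_t+n-tp)\tilde f\in\mathcal H_\sigma .$$
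Thus $R_1\in\mathcal H_{\sigma+1}$.

The function $\lambda^{\nu+1}(\lambda-k^2)^s$ is locally absolutely continuous on $[0,\infty)$, also for real $k$, and vanishes at $0$. So for $F\in\mathcal D$ we may integrate by parts:
$$[\partial_\lambda f,F]_{\nu+1,s}=-\big[f,\ \lambda(\lambda-k^2)F'+((\nu+1)(\lambda-k^2)+s\lambda)F\big]_{\nu,s-1}=0,$$
$$[(\lambda\partial_\lambda+\nu+1)\tilde f,F]_{\nu,s}=-\big[\tilde f,\ (\lambda-k^2)F'+sF\big]_{\nu+1,s-1}=0.$$
Moreover $[\tilde f,F]_{\nu+1,s}=[f,F]_{\nu,s}=0$, because $(\lambda-k^2)F\in\mathcal D$. Therefore $R_1\in\mathcal N_{\nu+1,s}$ and $R_2\in\mathcal N_{\nu,s}$, which proves (23).

### Compatibility

Differentiate (23) in $t$ and use (19) and (23). The result is
$$(2tp+1-n)\tilde f=(c-b)g+(\dot c-(p+P)c)\tilde g,$$
$$-(2tp+1-n)f-(c-b)\lambda\tilde g=(\dot b+(p+P)b)g .$$
Insert (21) and (22). Since $g,\tilde g$ are independent,
$$c-b=2tp+1-n,\qquad\dot c=c/v+k^2vb=-\dot b.$$

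At $\lambda=0$, the second equation of (23) reads $n\tilde f(0)=tf(0)+bg(0)$. By (14), as $t\to0$ we get $b\to n-2\sigma-2=2-2s$, and then $c\to0$. The constant $b+c$ therefore equals $2-2s$. It follows that $c=tp-\frac{\beta-1}2=c_\nu$ and $b=b_\nu$. With (22), this proves (1).

In the variables $y,z$, system (1) reads
$$zy'/y=z(1/y-y)-2c-\beta+1,\qquad c'=c(y+1/y)-(2-2s)y.$$
Differentiating the first equation and eliminating $c$ gives the Painlevé equation.

### Parts (b) and (c)

By (21), $g(0)=vf(0)$. Hence $t+bv=n\tilde f(0)/f(0)\ne0$.

Equations (23) at the indices $\nu$ and $\nu+1$ give two expressions for $2\lambda\partial_\lambda f_{\nu+1}$:
$$tf_\nu+b_\nu g_\nu-nf_{\nu+1}=-\lambda(tf_{\nu+2}+c_{\nu+1}g_{\nu+2}).$$
By (20) and (21),
$$\begin{aligned}f_\nu&=f_{\nu+1}/v_\nu-(\lambda-k^2)g_{\nu+1},&\quad g_\nu&=f_{\nu+1}+k^2v_\nu g_{\nu+1},\\ \lambda f_{\nu+2}&=k^2v_{\nu+1}f_{\nu+1}+(\lambda-k^2)g_{\nu+1},&\lambda g_{\nu+2}&=g_{\nu+1}/v_{\nu+1}-f_{\nu+1}.\end{aligned}$$
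Substitute these and compare the coefficients of $f_{\nu+1}$ and $g_{\nu+1}$:
$$t/v_\nu+b_\nu-n+k^2tv_{\nu+1}-c_{\nu+1}=0,\qquad k^2v_\nu b_\nu+c_{\nu+1}/v_{\nu+1}=0.$$
These equations are equivalent to (3).

Inserting (20) into (23) and putting $\lambda=k^2\zeta$ gives (4). At $\zeta=1$ this system has a simple pole with residue matrix $\frac12\begin{pmatrix}c&-c\\-b&b\end{pmatrix}$. Its eigenvalues are $0$ and $1-s$, and neither is a positive integer. So the Taylor coefficients of a holomorphic solution are determined recursively by its value at $1$.

### Initial data

Let $\nu+s\notin\mathbb Z$, $\tau=s-1$ and $z=-ikt$. For $|z|<1$, $\alpha>0$ and $\alpha+\tau\notin\mathbb Z$,
$$\int_0^1\lambda^{\alpha-1}(\lambda+z^2)^\tau d\lambda=\frac{\Gamma(\alpha)\Gamma(-\alpha-\tau)}{\Gamma(-\tau)}z^{2(\alpha+\tau)}+\sum_{l\ge0}\binom\tau l\frac{z^{2l}}{\alpha+\tau-l}.$$
To see this, write $\int_0^1=\int_0^\infty-\int_1^\infty$ for $\alpha<-\tau$, and continue analytically in $\alpha$.

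Split the integral $Q_t(F_1,F_2)$ at $\lambda=1$. On $[0,1]$, apply the formula to each term of the Taylor series of $F_1F_2$. Cauchy's estimates justify the summation. We obtain
$$Q_t=Q^{(1)}(z^2)+z^\beta Q^{(2)}(z^2),$$
where the forms $Q^{(1)},Q^{(2)}$ are holomorphic near $0$, $Q^{(1)}(0)=Q_0$, and
$$Q^{(2)}(0)(F_1,F_2)=\kappa F_1(0)F_2(0),\qquad\kappa=\frac{\Gamma(\nu+1)\Gamma(-\nu-s)}{2\Gamma(1-s)}.$$

By a Neumann series, $t^{-\beta}h(t)=\check K_t(0,0)$ is a convergent power series in $z^2$ and $z^\beta$. Its constant term is $H=j_\sigma(0)^2/\beta$, and the coefficient of $z^\beta$ is $-\kappa H^2$. Therefore $c=\frac12t\partial_t\log(t^{1-\beta}\dot h)$ is also such a series. It has no constant term, and its coefficient of $z^\beta$ is $-\beta\kappa H=-\kappa j_\sigma(0)^2$. This proves (2).

For uniqueness, put $\eta=v/t$. System (1) becomes
$$t\dot\eta=1+k^2t^2\eta^2-(2c+\beta)\eta,\qquad t\dot c=c/\eta+k^2t^2\eta(2-2s-c).$$
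Under (2), $c=O(t^\delta)$ for some $\delta\in(0,2]$. The first equation then gives $\eta=1/\beta+O(t^\delta)$. So the difference $\Delta$ of two such solutions $(\eta,c)$ satisfies
$$t\dot\Delta=\left(\begin{pmatrix}-\beta&-2/\beta\\0&\beta\end{pmatrix}+O(t^\delta)\right)\Delta .$$

The perturbation is integrable in $\log t$ near $t=0$. By Levinson's theorem [CL, Ch. 3, Thm. 8.1], there is a basis of solutions $t^{\pm\beta}(\mathbf e_\pm+o(1))$, where $\mathbf e_\pm$ are eigenvectors of the constant matrix. Since $\Delta$ is bounded, it is a multiple of the solution with exponent $+\beta$.

The $c$-component of $\mathbf e_+$ is nonzero. By (2), the $c$-component of $\Delta$ is a polynomial in $t^2$ plus $o(t^\beta)$. Since $\beta\notin2\mathbb Z$, this forces $\Delta=0$. ∎

## 4. Self-duality

We use the unitary Fourier transform. Let $Y$ be a homogeneous harmonic polynomial of degree $\ell$ on $\mathbb R^d$, and let $\nu=\ell+\frac d2-1$. Bochner's formula says that $u(|x|)Y(x)$ has transform $(-i)^\ell Y(\xi)F(|\xi|^2)$, where
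$$F(\lambda)=\int_0^\infty u(r)j_\nu(r\sqrt\lambda)\,r^{2\nu+1}dr.\tag{24}$$

The function $\Phi_\nu$ was defined on the Fourier side. The next lemma shows that it also describes $g_\nu$ in physical space.

**Lemma 6.** The transform (24) of $m_\nu(t,\cdot)$ is $g_\nu(t,\cdot)$.

*Proof.* Keep the notation of §3 and work in $\mathbb R^n$, $n=2\nu+2$. Let $U,S$ be the radial distributions with transforms $g(|\xi|^2)$ and $f(|\xi|^2)$. Let $x\tilde U,x\tilde S$ be the radial vector fields with transforms $-i\xi\tilde g(|\xi|^2)$ and $-i\xi\tilde f(|\xi|^2)$. All four are supported in $|x|\le t$.

Since $g\in\mathcal N_{\nu,s}$ and $\tilde g\in\mathcal N_{\nu+1,s}$, the multiplier $(|\xi|^2-k^2)^s$ annihilates $U$ and $x\tilde U$ on $|x|<t$. By (E) both are smooth there. In particular, the profiles $U,\tilde U$ are bounded near $r=0$.

*The system in physical space.* Inverse transformation of (21) and (23) gives, as distributions on $r>0$,
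$$\begin{aligned}S&=U/v-(r\partial_r+n)\tilde U,&\qquad\tilde S&=-r^{-1}\partial_rU-k^2v\tilde U,\\ S&=t\tilde S+c\tilde U,& r^2\tilde S&=tS+bU.\end{aligned}\tag{25}$$
Eliminate $S$ and $\tilde S$. With $\zeta=r^2/t^2$, $U_0=U$ and $U_1=t\tilde U$, we get
$$\begin{aligned}(1-\zeta)\big(2\partial_\zeta U_0+k^2tvU_1\big)&=bU_0+cU_1,\\(1-\zeta)\big((2\zeta\partial_\zeta+n)U_1-(t/v)U_0\big)&=bU_0+c\zeta U_1.\end{aligned}\tag{26}$$

Because $b+c=2-2s$, the substitution $U_j=(1-\zeta)^{s-1}F_j$ turns (26) on $(0,1)$ into exactly the system (4). The Wronskian of (4) is of order $\zeta^{-n/2}$ at $0$. So its solutions that are bounded at $0$ are the multiples of $(\Phi_\nu,\Phi_{\nu+1})$. Thus, away from $\zeta=1$,
$$U_j=C(t)\,(1-\zeta)_+^{s-1}\,\Phi_{\nu+j}(t,\zeta),\qquad j=0,1.\tag{27}$$

*No singular part at the edge.* The right side of (27) solves (26) across $\zeta=1$ in the sense of distributions. The difference of the two sides is therefore a solution supported at $\zeta=1$. Suppose its highest-order term is $(a_0,a_1)\delta^{(l)}(\zeta-1)\neq0$. Then (26) gives $2(l+1)a_j=ba_0+ca_1$ for $j=0,1$. Hence $a_0=a_1$ and $l+1=1-s$, which is impossible. So (27) holds everywhere.

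*The factor $C(t)$.* It is smooth, because $U$ is smooth in $t$ as a distribution. By (19), $\partial_tU=S-qU$. Together with (25) this gives
$$(t\partial_t+r\partial_r)U=-(b+tq)U-k^2vr^2\tilde U.$$
The operator on the left annihilates $\zeta$. Insert (27), divide by $(1-\zeta)^{s-1}$, and let $\zeta\uparrow1$. Since $\Phi_\nu(t,1)=\Phi_{\nu+1}(t,1)=1$ and $q+k^2v=p$, we obtain
$$t\dot C=-(b+tp)C=(s-\nu-\tfrac32)C.$$
So $U$ is a multiple of $m_\nu$, with a factor independent of $t$.

As $t\to0$ we have $\Phi_\nu\to1$. The beta integral then shows that the transform (24) of $m_\nu$ at $\lambda=0$ is asymptotic to $j_{\nu+s}(0)t^{\nu+s+1/2}$. By (14), so is $g_\nu(t,0)$. The factor is therefore $1$. ∎

## 5. Proof of Theorem 3

Invertibility was shown in §2. From now on $t=a$ unless $t$ is displayed.

Let $\mathcal I_YF$ be the distribution with Fourier transform $(-i)^\ell Y(\xi)F(|\xi|^2)$. By Bochner's formula and the Paley–Wiener–Schwartz theorem, $\widetilde H^\tau(B)$ is the orthogonal sum of the *modes* $\mathcal I_Y\mathcal H_{\nu+\tau}(a)$.

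Put $\psi_{Y,\lambda}(x)=j_\nu(|x|\sqrt\lambda)Y(x)$. For basis elements $Y,Y'$, formula (24) and Plancherel's theorem give
$$\langle\mathcal I_YF,\psi_{Y',\lambda}\rangle=\delta_{YY'}F(\lambda),\qquad\langle A_\tau\mathcal I_YF_1,\mathcal I_{Y'}F_2\rangle=\delta_{YY'}[F_1,F_2]_{\nu,\tau}.$$
Hence
$$A_\tau^{-1}\psi_{Y,\lambda'}=\mathcal I_YK_{\nu,\tau}(\cdot,\lambda').\tag{28}$$

Let $\mathcal B$ be the linear span of all $\psi_{Y,\lambda}$. No nonzero compactly supported distribution annihilates $\mathcal B$. So $\mathcal B$ is dense in $C(\overline B)$ and in every $H^{-\tau}(B)$.

**Formula (9).** By Lemma 6, $M_Y(t)=\mathcal I_Yg_\nu(t,\cdot)$. So (13) and (28) give (9) for $u,w\in\mathcal B$.

For fixed $Y$, the norm $\|M_Y(t)\|_{L^1}$ is bounded on $(0,a]$. The identity in each mode therefore extends to $u,w\in C(\overline B)$. The sum over modes converges absolutely to $\langle Gu,w\rangle$, because $G$ is bounded on $L^2(B)$ and preserves the orthogonal modes.

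**A commutator identity.** Identify $Y$ with its restriction to $S^{d-1}$, and write $\omega$ for the variable on the sphere. On finite sums of spherical harmonics define linear maps
$$\mathcal MY=M_Y(a)\in\widetilde H^{s-1}(B),\qquad\mathcal JY=\psi_{Y,k^2}/f_\nu(k^2).$$
For $u\in\mathcal B$, let $\mathcal M'u=\sum_Y\langle\mathcal MY,u\rangle Y$. This sum is finite, and $\mathcal M'\psi_{Y,\lambda}=g_\nu(\lambda)Y$.

By (16), $K_{\nu,s-1}(\cdot,k^2)=f_\nu(k^2)\,g_\nu$. So (28) gives
$$A_{s-1}\mathcal M=\mathcal J.\tag{29}$$

Write $x_jY=Y_j^++|x|^2Y_j^-$, where $Y_j^\pm$ are harmonic of degree $\ell\pm1$. Here $Y_j^-=\partial_jY/(2\nu)$, and all terms containing $Y_j^-$ are absent when $\ell=0$. The Bessel recurrences and the definition of $\mathcal I_Y$ give
$$\partial_j\psi_{Y,\lambda}=-\lambda\psi_{Y_j^+,\lambda}+\psi_{Y_j^-,\lambda},\qquad\partial_j\mathcal I_YF=-\mathcal I_{Y_j^+}F+\mathcal I_{Y_j^-}(\lambda F).\tag{30}$$
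Abbreviate $K_\nu=K_{\nu,s}(\lambda,\lambda')$. By (28), (30) and (16),
$$\begin{aligned}(G\partial_j-\partial_jG)\psi_{Y,\lambda'}&=\mathcal I_{Y_j^+}(K_\nu-\lambda'K_{\nu+1})+\mathcal I_{Y_j^-}(K_{\nu-1}-\lambda K_\nu)\\&=g_\nu(\lambda')\,\mathcal M(Y_j^++Y_j^-).\end{aligned}$$
That is, as distributions on $\mathbb R^d$,
$$(G\partial_j-\partial_jG)u=\mathcal M(\omega_j\mathcal M'u)\qquad(u\in\mathcal B).\tag{31}$$

**The coefficients $\gamma_\ell$.** By (30),
$$\partial_j\mathcal JY=-k^2v_\nu\mathcal JY_j^++v_{\nu-1}^{-1}\mathcal JY_j^-.$$
Put $\epsilon_0=0$. Harmonicity gives $\sum_j(Y_j^-)_j^-=0$. Euler's identity then gives $\sum_j(Y_j^-)_j^+=\epsilon_\ell Y$. Since $\sum_j\omega_j^2=1$, it follows that $\sum_j(Y_j^+)_j^+=0$ and $\sum_j(Y_j^+)_j^-=(1-\epsilon_\ell)Y$. Therefore
$$\operatorname{div}\mathcal J(\omega Y)=\gamma_\ell\,\mathcal JY.\tag{32}$$

**Formula (10).** Let $\gamma$ act as multiplication by $\gamma_\ell$ on harmonics of degree $\ell$. For $u\in\mathcal B$, (31) gives
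$$-\operatorname{div}G\nabla u-k^2Gu=(-\Delta-k^2)Gu-\operatorname{div}\mathcal M(\omega\mathcal M'u).$$
Apply $A_{s-1}$, which commutes with derivatives. By (29) and (32), the result is $u-A_{s-1}\mathcal M\gamma\mathcal M'u$. Hence, on $\mathcal B$,
$$A_{s-1}^{-1}+\operatorname{div}G\nabla+k^2G=\mathcal M\gamma\mathcal M'.$$

The left side is bounded from $H^{1-s}(B)$ to $\widetilde H^{s-1}(B)$ and preserves modes. By density, its restriction to the mode $Y$ is $\gamma_\ell\,\mathcal MY\otimes\mathcal MY$. Summing over the orthogonal modes proves (10), with absolute convergence. ∎

## 6. Proof of Theorem 2

Let $d=2$ and $s=\frac12$. Then $\overline V_k=2G$. For $Y=r^{|m|}e^{im\theta}/\sqrt{2\pi}$ we have $M_Y(t)=\mu_m(t,\cdot)/\pi$. So part (ii) is formula (10).

For part (i) we need a bound that is uniform in $m$.

**Lemma 7.** There is $C=C(k,a)$ such that $|\Phi_m(t,\zeta)-1|\le C(1-\zeta)$ for all $m\ge0$, $0<t\le a$ and $0\le\zeta\le1$.

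*Proof.* Take $(\nu,\tau)=(m,-\frac12)$. Give $\mathcal H_\sigma(1)$ the norm $Q_0(F,F^*)^{1/2}$. By (11), as $m\to\infty$,
$$K^0(1;\lambda,\lambda')=H_\sigma(1+o(1))\quad\text{locally uniformly},\qquad H_\sigma=\frac{j_\sigma(0)^2}{2\sigma+2}.$$
So $|F(\lambda)|\le C_RH_\sigma^{1/2}\|F\|$ for $|\lambda|\le R$.

The contribution of $[0,R]$ to $Q_t$ and to $Q_0$ therefore has norm at most $C_R'R^mH_\sigma$, uniformly for $t\le a$. This tends to $0$, because $H_\sigma$ decays faster than any exponential. On $[R,\infty)$ the ratio of the two weights is $1+O(1/R)$. Letting first $m\to\infty$ and then $R\to\infty$, we get $\sup_{t\le a}\|Q_t-Q_0\|\to0$.

It follows that $\check K_t(\cdot,0)-K^0(1;\cdot,0)$ has norm $o(H_\sigma^{1/2})$. Hence $\check K_t(\lambda,0)=H_\sigma(1+o(1))$, locally uniformly in $\lambda$ and uniformly for $t\le a$.

By (16), $f_{m+1}$ is proportional to $K_{m,-1/2}(\cdot,0)$. Thus $\Phi_{m+1}\to1$ uniformly for $t\le a$ and $|\zeta|\le2$. Each individual $\Phi_m$ is bounded on this set by (14), so the whole family is bounded there. Since $\Phi_m(t,1)=1$, Cauchy's estimate finishes the proof. ∎

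**Proof of (i).** Let $\zeta=|x|^2/t^2$ and $\zeta'=|x'|^2/t^2$, both less than $1$. By Lemma 7,
$$|\Phi_m(t,\zeta)\Phi_m(t,\zeta')-1|\le C'(2-\zeta-\zeta')\le2C'(1-\sqrt{\zeta\zeta'}).$$
So the series in (6) converges absolutely, and
$$\sum_m\mu_m(t,x)\mu_{-m}(t,x')=\frac{\sum_m(\zeta\zeta')^{|m|/2}e^{im(\theta-\theta')}+O(1)}{\sqrt{t^2-|x|^2}\sqrt{t^2-|x'|^2}}.$$

The sum in the numerator is a Poisson kernel, which is positive and has angular mean $1$. Also $\int_{|x|<t}(t^2-|x|^2)^{-1/2}dx=2\pi t$. So the displayed function is integrable in $(t,x,x')$ over $\max(|x|,|x'|)<t<a$. In particular the kernel (6) lies in $L^1(D\times D)$.

For $u,w\in\mathcal B$, integrate over the angles first. Fubini's theorem and (9) show that the kernel (6) represents $2G$. By density the same holds for $u,w\in C(\overline D)$. ∎

**Proof of (iii).** We use the theorem of Buffa and Christiansen [BC] that $T_k:\mathbf X\to\mathbf X'$ is an isomorphism for every $k>0$.

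Write $\mathbf{curl}\,u=(\partial_2u,-\partial_1u)$, $\operatorname{curl}\mathbf u=\partial_1u_2-\partial_2u_1$ and $\omega^\perp=(-\omega_2,\omega_1)$. With $A=A_{-1/2}$,
$$T:=2T_k=-(\nabla\operatorname{div}+k^2)A=A_{1/2}-\mathbf{curl}\operatorname{curl}A.$$

*The fields $\boldsymbol\eta_m$.* Let $Y=e^{im\theta}/\sqrt{2\pi}$ on the unit circle. Then $\mathcal M(\omega^\perp Y)=\boldsymbol\eta_m/\pi$. For $m\ge1$, (30) and (21) give
$$\operatorname{div}\mathcal M(\omega^\perp Y)=\tfrac i2\,\mathcal I_Y(\lambda g_{m+1}+g_{m-1})=\tfrac i2\big(v_m^{-1}+k^2v_{m-1}\big)\mathcal MY\in\widetilde H^{-1/2}(D).$$
The case $m\le-1$ follows by reflection. For $m=0$ the field is azimuthal and rotation invariant, so its divergence is zero. Thus $\boldsymbol\eta_m\in\mathbf X$ for all $m$.

Since $g_\nu\in\mathcal N_{\nu,1/2}$, we have $A_{1/2}\mathcal M=0$ on $D$. Moreover $\operatorname{curl}\mathcal J(\omega^\perp Y)=\operatorname{div}\mathcal J(\omega Y)$. So (29) and (32) give
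$$T\mathcal M(\omega^\perp Y)=-\gamma_m\,\mathbf{curl}\,\mathcal JY.\tag{33}$$
As $T$ is injective and $\boldsymbol\eta_m\ne0$, we conclude that $\gamma_m\ne0$.

*The inverse.* The inclusion $\widetilde H^{1/2}(D)^2\to\mathbf X$ and the map $\mathbf{curl}:\widetilde H^{1/2}(D)\to\mathbf X$ are bounded. Hence
$$\Lambda=G-k^{-2}\,\mathbf{curl}\,G\operatorname{curl}$$
is bounded from $\mathbf X'$ to $\mathbf X$. For $\mathbf u\in\mathcal B^2$, the two expressions for $T$, followed by (31) and (29), give
$$T\Lambda\mathbf u=\mathbf u+\mathbf{curl}\,A(G\operatorname{curl}-\operatorname{curl}G)\mathbf u=\mathbf u+\mathbf{curl}\,\mathcal J(\omega^\perp\cdot\mathcal M'\mathbf u).$$
By (33),
$$(T^{-1}-\Lambda)\mathbf u=\mathcal M\big(\omega^\perp\,\gamma^{-1}(\omega^\perp\cdot\mathcal M'\mathbf u)\big).$$
After multiplication by $2$, this is (8) on $\mathcal B^2$.

The space $\mathcal B^2$ is dense in $\mathbf X'$, by the annihilator argument of §5. The bounded operator $T^{-1}-\Lambda$ commutes with rotations. Each term of the series in (8) acts on a different one of the mutually orthogonal eigenspaces of the rotation group. So (8) extends to all of $\mathbf X'$, and the series converges absolutely. ∎
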